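\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rb}{\overline{\rho}}

\title{Newforms which are determined by a single Fourier coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be squarefree and let $p$ be the least prime not dividing $N$. S.~Chow and A.~Ghitza conjectured that in large weight exactly $p$ initial Fourier coefficients are needed to tell the newforms of level $N$ apart. We prove this for $N=1,2,3,5$ and $11$. In particular, the Hecke operator $T_2$ has no repeated eigenvalue on the cusp forms of level one in any weight, as predicted by Maeda's conjecture. For an arbitrary level we show that the number of coefficients needed is bounded independently of the weight.
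\end{abstract}

\section{Introduction}

Let $N\geq 1$ and let $k\geq 2$ be even. By a \emph{newform} of level $N$ and weight $k$ we mean a normalised new eigenform $f=\sum a_n(f)q^n$ in $S_k(\Gamma_0(N))$. Galois conjugate forms are counted as different. Write $n_0(N,k)$ for the least $n$ such that any two such newforms which agree in the coefficients $a_1,\dots,a_n$ are equal.

Sturm's theorem \cite{Sturm} gives a bound for $n_0(N,k)$ which is linear in $k$. The computations of Chow and Ghitza \cite{CG} suggest that the weight should play no role at all, and that one coefficient at a good prime should do nearly all of the work (see Conjecture \ref{conj}). We confirm this for several levels, in all weights at once. Our main result is the following.

\begin{thm}\label{main}
Let $(M,p)$ be one of the pairs
\[
(9,2),\quad (5,2),\quad (11,2),\quad (4,3),\quad (2,5),\quad (1,7).
\]
Let $f$ and $g$ be newforms of the same weight whose levels divide $M$. If $a_p(f)=a_p(g)$ then $f=g$.
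\end{thm}

\begin{proof} See \S\ref{proofs}. \end{proof}

At a prime dividing the level, a newform of given level and weight has at most two possible coefficients. So in large weight one has to go at least as far as the first good prime. The \emph{stability conjecture} of \cite{CG} says that this is far enough.

\begin{conj}\label{conj}
Let $N$ be squarefree. For all sufficiently large even $k$, the number $n_0(N,k)$ is the least prime which does not divide $N$.
\end{conj}

For $N=1$ the conjecture asks that the characteristic polynomial of $T_2$ on $S_k(\mathrm{SL}_2(\Z))$ be squarefree. Maeda's conjecture \cite{HM} predicts that it is even irreducible.

\begin{cor}\label{cor}
\begin{enumerate}
\item Conjecture \ref{conj} is true for $N=1,2,3,5,11$. Its conclusion also holds for $N=4,9$.
\item Let $p\in\{2,3,5,7\}$. For every $k$ the characteristic polynomial of $T_p$ on $S_k(\mathrm{SL}_2(\Z))$ is squarefree, and every newform $f$ of level one has coefficient field $\Q(a_p(f))$.
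\end{enumerate}
\end{cor}

We do not prove Conjecture \ref{conj} for any other level. What we can show in general is that $n_0(N,k)$ is bounded as a function of $k$.

\begin{thm}\label{bounded}
For every $N$ there is a finite set $T$ of primes not dividing $2N$ with the following property. If $f,g$ are newforms of level $N$ and of the same weight, and $a_\ell(f)=a_\ell(g)$ for all $\ell\in T$, then $f=g$. When $N$ is a power of $2$ one can take $T=\{3,5\}$.
\end{thm}

The problem of distinguishing newforms has mostly been studied by analytic and computational means. Goldfeld and Hoffstein \cite{GH} used Rankin--Selberg $L$-functions. Murty \cite{Murty} and Ghitza \cite{Ghitza} treated pairs of forms of different weights. Ghitza also found numerically that $a_2$ separates the newforms of level one in a large range of weights, and Vilardi and Xue \cite{VX} proved that it always does if Maeda's conjecture holds.

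Our arguments use Galois representations. As in the method of Faltings, Serre and Livn\'e \cite{Livne}, a small residual image reduces the comparison of two $p$-adic representations to a question about extensions of degree $p$. For Theorem \ref{main} the usual list of Frobenius elements is replaced by the decomposition group at $p$, on which the trace depends only on $k$ and $a_p$. The closest earlier work is that of Calegari and Talebizadeh Sardari \cite{CT}, who compared the local and global representations in order to study newforms with $a_p=0$. The $2$-adic representations unramified outside $2$ were studied by Chenevier \cite{Chenevier}. In view of these papers the case of $T_2$ in level one may be familiar to specialists, although we know of no reference for it. Theorem \ref{bounded} can also be deduced from the finite generation of $p$-adic Hecke algebras, and the pair $\{3,5\}$ appears in level one in the work of Nicolas and Serre \cite{NS}. We give a short direct proof.

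In \S\ref{residual} we determine the residual representations of the newforms in Theorem \ref{main}. In \S\ref{local} we give a criterion for a newform to be determined by its Galois representation at $p$. The theorems are proved in \S\ref{proofs}, and \S\ref{examples} records some further consequences for particular levels.

\section{Residual representations of small level}\label{residual}

Fix a prime $p$ and an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$. To a newform $f$ of level $N$ and weight $k$, Deligne attached a continuous representation
\[
\rho_f:G_\Q\longrightarrow \mathrm{GL}_2(E),
\]
where $E$ is a finite extension of $\Q_p$. It is unramified at the primes $\ell\nmid Np$, with $\Tr\rho_f(\Frob_\ell)=a_\ell(f)$. Its determinant is the $(k-1)$-th power of the cyclotomic character. Let $\rb_f:G_\Q\to\mathrm{GL}_2(\overline{\F}_p)$ be the semisimplified reduction and let $\omega$ be the cyclotomic character modulo $p$. The prime-to-$p$ Artin conductor of $\rb_f$ divides $N$ \cite{Carayol}.

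We need the standard reduction to weight $2$, and recall the argument of Ash and Stevens \cite{AS}.

\begin{lem}\label{weight2}
Let $M\geq1$ and let $f$ run over the newforms of all weights and of level dividing $M$.
\begin{enumerate}
\item Only finitely many representations $\rb_f$ occur.
\item Let $\Gamma$ be a torsion-free group with $\Gamma_1(Mp)\subseteq\Gamma\subseteq\Gamma_0(Mp)\cap\Gamma_1(p)$. If $\rb_f$ is irreducible then $\rb_f\simeq\rb_h\otimes\omega^j$ for some integer $j$ and some eigenform $h\in S_2(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) take $\Gamma=\Gamma_1(Mp)$. By the Eichler--Shimura isomorphism, the reduction of the system $(a_\ell(f))_{\ell\nmid Mp}$ occurs in $H^1(\Gamma,\Sym^{k-2}\overline{\F}_p^{\,2})$. The elements of $\Gamma$ and the matrices which define the operators $T_\ell$ are all of the shape $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ modulo $p$. They therefore preserve a full flag in the coefficient module, and act on its graded pieces by powers of the determinant. By the long exact sequences of cohomology, there is a $j$ such that the reduction of $(\ell^{-j}a_\ell(f))$ occurs in $H^1(\Gamma,\overline{\F}_p)$. This space is finite dimensional and does not depend on $k$. As $\det\rb_f$ is a power of $\omega$, part (1) follows from the theorems of Chebotarev and Brauer--Nesbitt.

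If $\Gamma$ is torsion-free then $H^1(\Gamma,\overline{\F}_p)$ is the cohomology of the open modular curve. So the system occurs either in the cohomology of the boundary or in $H^1(X_\Gamma,\overline{\F}_p)$, where $X_\Gamma$ is the compact curve. In the first case it is the trace of a sum of two characters. In the second case it lifts to an eigenform $h\in S_2(\Gamma)$ by the lemma of Deligne and Serre. Part (2) follows, since the traces of distinct irreducible representations over $\overline{\F}_p$ are linearly independent.
\end{proof}

To each pair in Theorem \ref{main} we attach a group $\Gamma$ and a number field $L$. For $M=9,11$ let $\Gamma'(2M)$ be the subgroup of $\Gamma_0(2M)$ on which the upper left entry is a square modulo $3$, respectively $11$. It has index $2$ and does not contain $-1$. As $X_0(18)$ and $X_0(22)$ have no elliptic points, these two groups are torsion-free. So are the other groups in the table.
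\[
\begin{array}{c|c|c|c|c}
(M,p)&\Gamma&X_\Gamma&\text{genus}&L\\ \hline
(9,2)&\Gamma'(18)&X_0(18)&0&\Q\\
(5,2)&\Gamma_1(10)&X_1(10)&0&\Q\\
(11,2)&\Gamma'(22)&X_0(22)&2&\text{splitting field of }z^3-2z^2+2\\
(4,3)&\Gamma_1(12)&X_1(12)&0&\Q(\mu_3)\\
(2,5)&\Gamma_1(10)&X_1(10)&0&\Q(\mu_5)\\
(1,7)&\Gamma_1(7)&X_1(7)&0&\Q(\mu_7)
\end{array}
\]

\begin{prop}\label{trivial}
Let $(M,p)$ and $L$ be as in the table and let $f$ be a newform of level dividing $M$. Then $\rb_f$ is trivial on $G_L$.
\end{prop}

\begin{proof}
Suppose first that $\rb_f=\chi_1\oplus\chi_2$ and let $q$ be a prime dividing $M$. The product $\chi_1\chi_2=\omega^{k-1}$ is unramified at $q$. Hence $\chi_1$ and $\chi_2$ have the same conductor exponent $e$ at $q$, and $q^{2e}$ divides $M$. This gives $e=0$ unless $(q,p)$ is $(3,2)$ or $(2,3)$, and then $e\leq 1$. In these two cases the restriction of $\chi_i$ to inertia factors through $\F_q^\times$, which has no non-trivial homomorphism to $\overline{\F}_p^\times$. So the $\chi_i$ are always unramified outside $p$ and $\infty$, and are therefore powers of $\omega$. They are trivial on $G_L$ because $\mu_p\subset L$.

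Now suppose that $\rb_f$ is irreducible. By Lemma \ref{weight2} the genus of $X_\Gamma$ is positive, so $(M,p)=(11,2)$. The space $S_2(\Gamma_0(22))$ is spanned by the two oldforms coming from the elliptic curve $y^2+y=x^3-x^2$ of conductor $11$. Since $\omega=1$, the representation $\rb_f$ is the one on the $2$-torsion of this curve. The $2$-division polynomial is $4x^3-4x^2+1$, and the substitution $z=2x$ shows that its splitting field is $L$.
\end{proof}

\section{Galois representations at the prime $p$}\label{local}

Let $D_p\subset G_\Q$ be the decomposition group given by the chosen embedding. Suppose that $f$ has weight $k$ and level prime to $p$. Then the dual of $\rho_f|_{D_p}$ is crystalline. Its filtered $\varphi$-module is a plane over $E$, the filtration has jumps $0$ and $k-1$, and $\varphi$ has characteristic polynomial
\[
X^2-a_p(f)X+p^{k-1};
\]
see \cite{Scholl,Saito}. The following consequence is well known (compare \cite{Breuil}).

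\begin{lem}\label{localtrace}
If $f,g$ are newforms of the same weight and of levels prime to $p$, and $a_p(f)=a_p(g)$, then $\Tr\rho_f=\Tr\rho_g$ on $D_p$.
\end{lem}

\begin{proof}
Take the same field $E$ for both forms, and normalise its valuation by $v(p)=1$. The eigenvalues of $\varphi$ are integral and their valuations add up to $k-1$.

Suppose that $v(a_p)>0$. Then both valuations are less than $k-1$, so by weak admissibility the line $\mathrm{Fil}^{k-1}$ is not stable under $\varphi$. If $e$ spans this line then $e,\varphi e$ is a basis, and in this basis $\varphi$ and the filtration depend only on $k$ and $a_p$. Hence the two local representations are isomorphic.

Suppose that $v(a_p)=0$. Then $\varphi$ has a unique unit eigenvalue $\alpha$, and $\alpha\in E$. By weak admissibility its eigenline is different from $\mathrm{Fil}^{k-1}$, so it is an admissible submodule. It corresponds to an unramified character which depends only on $\alpha$. The local representation is thus reducible, and its other constituent is fixed by the determinant. So the two semisimplifications agree.
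\end{proof}

In the next statement an extension is said to be unramified outside $pM$ if it is unramified at all finite primes not dividing $pM$. No condition is imposed at infinity.

\begin{prop}\label{criterion}
Let $p\nmid M$ and let $L/\Q$ be a finite Galois extension. Assume that
\begin{enumerate}
\item[(a)] $L$ has only one prime $\mathfrak p$ above $p$;
\item[(b)] $\mathfrak p$ splits in no cyclic extension of $L$ of degree $p$ which is unramified outside $pM$.
\end{enumerate}
Let $f,g$ be newforms of the same weight and of levels dividing $M$, with $\rb_f$ and $\rb_g$ trivial on $G_L$. If $a_p(f)=a_p(g)$ then $f=g$.
\end{prop}

\begin{proof}
Let $\Omega$ be the maximal pro-$p$ extension of $L$ unramified outside $pM$. It is Galois over $\Q$. Choose a stable lattice for $\rho_f$. The group $G_L$ acts unipotently on its reduction, so $\rho_f(G_L)$ is a pro-$p$ group. Hence $\rho_f$ factors through $\Gal(\Omega/\Q)$, and so does $\rho_g$.

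Let $D$ be the image of $D_p$ in $\Gal(\Omega/\Q)$. We claim that $D$ is the whole group. By (a) it maps onto $\Gal(L/\Q)$, so it is enough to show that it contains $P=\Gal(\Omega/L)$. If not, then $D\cap P$ is a proper closed subgroup of the pro-$p$ group $P$, and so it lies in an open normal subgroup of index $p$. Now $D\cap P$ is a decomposition group of $\mathfrak p$. So $\mathfrak p$ splits in the fixed field of this subgroup, which contradicts (b).

By Lemma \ref{localtrace} the traces of $\rho_f$ and $\rho_g$ agree on $D$, hence everywhere. Thus $a_\ell(f)=a_\ell(g)$ for all primes $\ell\nmid pM$, and $f=g$ by strong multiplicity one.
\end{proof}

\begin{rem}
Conditions (a) and (b) involve neither the weight nor the coefficient field. This is why one computation in a number field deals with infinitely many spaces of cusp forms.
\end{rem}

\section{Proofs of the main results}\label{proofs}

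\begin{lem}\label{fields}
The fields $L$ in the table of \S\ref{residual} satisfy conditions (a) and (b) of Proposition \ref{criterion}.
\end{lem}

\begin{proof}
An extension which violates (b) is unramified at $\mathfrak p$. So among the finite primes it can ramify only above $M$, and there the ramification is tame.

Let $(M,p)$ be $(9,2)$ or $(5,2)$, so that $L=\Q$. The only possible extensions are $\Q(\sqrt{-3})$ and $\Q(\sqrt5)$ respectively, and $2$ is inert in both.

Let $p$ be $3$, $5$ or $7$. The field $L=\Q(\mu_p)$ is totally ramified at $p$ and has class number one. This settles the pair $(1,7)$. For $p=3,5$ the prime $2$ is inert in $L$, with residue field $\F_4$ or $\F_{16}$. The $p$-part of the multiplicative group of this field is the image of $\mu_p\subset L$. So the ray class group of conductor $2$ has order prime to $p$, which proves (b).

Finally let $(M,p)=(11,2)$. The polynomial $z^3-2z^2+2$ is Eisenstein at $2$ and has discriminant $-44$. So it defines a cubic field of discriminant $-44$, and $L$ is an $S_3$-extension of $\Q$ containing $\Q(\sqrt{-11})$. The prime $2$ is totally ramified in the cubic field and inert in $\Q(\sqrt{-11})$, which gives (a). The prime $\mathfrak p$ has norm $4$ and is generated by a root $z$.

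The field $L$ is totally imaginary with absolute discriminant $44^2\cdot 11=21296$. Its Minkowski bound is
\[
\frac{6!}{6^6}\Bigl(\frac4\pi\Bigr)^3\sqrt{21296}<5 .
\]
The cubic is irreducible modulo $3$, so the principal ideal $\mathfrak p$ is the only prime of norm less than $5$. Hence $L$ has class number one.

The number $t=1-z$ is a root of $t^3-t^2-t-1$, so its conjugates $t_1,t_2,t_3$ are units. We have
\[
t^3-t^2-t-1\equiv(t-7)^2(t-9)\pmod{11}.
\]
The inertia groups above $11$ have order $2$ and are their own normalisers in $S_3$. So there are three primes $\mathfrak q_1,\mathfrak q_2,\mathfrak q_3$ above $11$, each with residue field $\F_{11}$. Number them so that $t_i\equiv9$ modulo $\mathfrak q_i$. Then $t_i\equiv 7$ modulo $\mathfrak q_j$ for $j\neq i$. In $\F_{11}$ the element $-9=2$ is not a square and $-7=4$ is a square. Thus the unit $-t_i$ is a non-square modulo $\mathfrak q_j$ exactly when $j=i$. It follows that the units map onto $(\F_{11}^\times/\F_{11}^{\times2})^3$, and so the ray class group of conductor $\mathfrak q_1\mathfrak q_2\mathfrak q_3$ has odd order. This proves (b).
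\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{trivial} and Lemma \ref{fields}, all the hypotheses of Proposition \ref{criterion} hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $N$ be one of the seven levels in (1) and let $p$ be the least prime not dividing $N$. Then $N$ divides $M$ for a pair $(M,p)$ in Theorem \ref{main}, so $n_0(N,k)\leq p$ for every $k$. For a prime $q$ dividing $N$ we have $a_q=0$ if $q^2\mid N$ and $a_q=\pm q^{k/2-1}$ otherwise. These values determine $a_n$ for $n<p$, so the number of possibilities for $(a_1,\dots,a_{p-1})$ is bounded in terms of $N$. The number of newforms of level $N$ tends to infinity with $k$. Hence $n_0(N,k)\geq p$ for large $k$.

For (2), the newforms of level one are a basis of $S_k(\mathrm{SL}_2(\Z))$, and their $T_p$-eigenvalues are distinct by Theorem \ref{main}. If $\sigma\in G_\Q$ fixes $a_p(f)$ then the same theorem gives $f^\sigma=f$. So all the coefficients of $f$ lie in $\Q(a_p(f))$.
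\end{proof}

For a general level the decomposition group is too small, and we use Frobenius elements instead. From now on $p=2$. For a profinite group $H$ let $H^{(1)}$ be the closed subgroup generated by the squares, and put $H^{(2)}=(H^{(1)})^{(1)}$. The next lemma is a form of Livn\'e's criterion \cite[Theorem 4.3]{Livne} which allows a non-trivial residual image.

\begin{lem}\label{deviation}
Let $G$ be a profinite group, let $E$ be a finite extension of $\Q_2$, and let $\rho_1,\rho_2:G\to\mathrm{GL}_2(E)$ be continuous representations with the same determinant. Let $H$ be an open normal subgroup on which both semisimplified reductions are trivial. Suppose that the traces of $\rho_1$ and $\rho_2$ agree on a subset of $G$ which meets every conjugacy class of $G/H^{(2)}$. Then they agree on $G$. If $H=G$ then $H^{(2)}$ can be replaced by $H^{(1)}$.
\end{lem}

\begin{proof}
Let $t_1,t_2$ be the traces, $d$ the determinant and $\varpi$ a uniformiser of $E$. Suppose that $t_1\neq t_2$, and let $\varpi^r$ be the highest power of $\varpi$ which divides all the values of $t_1-t_2$. Then
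\[
\delta=\varpi^{-r}(t_1-t_2)\bmod\varpi
\]
is a non-zero continuous class function with $\delta(1)=0$. By the Cayley--Hamilton theorem,
\[
t_i(xy^2)+d(y)\,t_i(x)=t_i(xy)\,t_i(y)\qquad(x,y\in G).
\]
Subtract the two identities, divide by $\varpi^r$ and reduce. For $y\in H$ we have $d(y)\equiv1$, $t_2(y)\equiv2\equiv0$ and $t_1(xy)\equiv t_1(x)$ modulo $\varpi$. As the residue field has characteristic $2$, this gives
\begin{equation}\label{eq}
\delta(xy^2)=\delta(x)+\overline{t_1(x)}\,\delta(y)\qquad(x\in G,\ y\in H).
\end{equation}
The last term vanishes if $x\in H$. So the restriction of $\delta$ to $H$ factors through $H/H^{(1)}$, and in particular $\delta$ vanishes on $H^{(1)}$. Taking $y\in H^{(1)}$ in \eqref{eq} now shows that $\delta$ factors through $G/H^{(2)}$. By hypothesis it vanishes on every conjugacy class of this group, or of $G/H^{(1)}$ when $H=G$. This contradicts $\delta\neq0$.
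\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $2N$. By Lemma \ref{weight2}(1) there is an open normal subgroup $H$ on which $\rb_f$ is trivial for all newforms $f$ of level $N$, whatever the weight. A number field has only finitely many quadratic extensions unramified outside $2N$, so $H^{(1)}$ and $H^{(2)}$ are open. By Chebotarev's theorem there is a finite set $T$ of primes not dividing $2N$ whose Frobenius elements meet every conjugacy class of $G/H^{(2)}$. Newforms of equal weight give representations with equal determinant. So Lemma \ref{deviation} and strong multiplicity one show that $T$ has the required property.

Let $N$ be a power of $2$. Tate \cite{Tate} proved that a continuous semisimple representation $G_\Q\to\mathrm{SL}_2(\overline{\F}_2)$ which is unramified outside $2$ is trivial. So we can take $H=G$, and then $G/H^{(1)}=\Gal(\Q(\mu_8)/\Q)$. Its four elements are represented by the identity, complex conjugation, $\Frob_3$ and $\Frob_5$. On the first two, every $\rho_f$ has trace $2$ and $0$ respectively. Hence $T=\{3,5\}$ suffices.
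\end{proof}

\section{Examples}\label{examples}

\begin{exa}
Let $f$ be a newform of level one and weight $k$.
\begin{itemize}
\item We have $n_0(1,k)=2$ whenever $\dim S_k(\mathrm{SL}_2(\Z))\geq2$, that is, for $k=24$ and all even $k\geq28$.
\item Since $T_2$ has simple spectrum, every Hecke operator on $S_k(\mathrm{SL}_2(\Z))$ is a polynomial in $T_2$ with rational coefficients. The irreducible factors over $\Q$ of its characteristic polynomial correspond bijectively to the Galois orbits of newforms.
\item The relation $a_2^2-a_4=2^{k-1}$ recovers the weight. So $a_2(f)$ and $a_4(f)$ determine $f$ among the newforms of level one and all weights.
\end{itemize}
\end{exa}

\begin{exa}
Let $f$ and $g$ be newforms of the same weight and of level $1$ or $3$.
\begin{itemize}
\item The twist of $g$ by the quadratic character of conductor $3$ is a newform of level $9$ with second coefficient $-a_2(g)$. By Theorem \ref{main} for $(9,2)$ we have $a_2(f)\neq-a_2(g)$. In particular $a_2(f)\neq0$; compare \cite{CT}.
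\item It follows that the weight and $a_2(f)^2$ already determine $f$, and that the coefficient field of $f$ is $\Q(a_2(f)^2)$.
\end{itemize}
\end{exa}

\begin{exa}
Let $N=2^a$ with $a\geq7$, and let $\chi$ be the quadratic character of $\Q(\sqrt{-2})$.
\begin{itemize}
\item The square of the conductor of $\chi$ is a proper divisor of $N$, so twisting by $\chi$ permutes the newforms of level $N$. As $a_2=a_4=0$ and $\chi(3)=1$, the forms $f$ and $f\otimes\chi$ have the same first four coefficients.
\item They are different unless $f$ has complex multiplication by $\Q(\sqrt{-2})$, and the number of such $f$ is bounded independently of $k$. Together with Theorem \ref{bounded} this gives $n_0(2^a,k)=5$ for all large even $k$. So $n_0$ also stabilises at these levels, although not at the least good prime.
\end{itemize}
\end{exa}

The smallest levels for which we leave Conjecture \ref{conj} open are $6$ and $7$. For $N=7$ the prime $2$ splits in $\Q(\sqrt{-7})$, so no field $L$ satisfies both hypotheses of Proposition \ref{criterion} with $p=2$.

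\end{document}
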